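# Learning a Critical Point Below the Finite-Size Window: An Iterative Proposal with the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine-learning estimates of a critical temperature usually locate a finite-size pseudo-critical point, whose shift does not decrease with more data. We give an iterative estimator that removes this shift. Its inputs are configurations and their temperatures, on periodic lattices of sides $L$ and $2L$. It learns the energy, narrows a temperature bracket iteratively, and then fits a map matching the free energies on the two sides of the transition. For the square-lattice Potts model with any $q\ge2$, we prove that $n$ configurations give error $L^{-y+o(1)}n^{-1/2}$, for $n$ of any polynomial size in $L$. Here $y=1,\ 6/5,\ 3/2$ for $q=2,3,4$, and $y=2$ for $q\ge5$. No method has a better exponent, even if it knows the model up to its coupling constant. The number of iterations determines $y$, and hence the order of the transition. The cases $q=3,4$ use recent theorems on critical exponents.

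## I. Introduction

Phases can be recognized from raw configurations by neural networks [1], by dimensionality reduction [2], and by training on trial labels [3]. Zhao and Fu [4] combined the first two tools. They label the two ends of a temperature range without supervision, and then move the labelled boundaries inwards by repeated training. In experiments on the 3-state and 7-state Potts models their estimates approach the critical temperature, in a manner that reflects the order of the transition. They give no error bound.

Later work explains what such indicators measure. Optimal classifiers of thermal configurations depend only on the energy [5]. Several indicators approximate the Fisher information [6], and the confusion peak follows its finite-size maximum [7]. That maximum is displaced from the critical point, by order $1/L$ on the Ising torus [8] and by order $L^{-d}$ for large-$q$ Potts models in $d$ dimensions [9]. More samples do not reduce the displacement.

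Some methods do better. Crossings of cumulants [10] are expected to have a smaller power-law shift. Borgs and Janke [11] obtain exponentially small shifts at first-order transitions. Critical polynomials [12] can be exact, but need the cluster representation of a known model. Cai and Li [13] prove minimax sample bounds for zero-temperature first-order transitions. We know of no estimator that is given no model and provably removes the shift at a continuous transition.

In this work we construct one, and show that its sampling error is optimal. Just outside the critical window, finite-size corrections are smaller than every power of $L$. The critical point can be recovered from there, as the fixed point of a smooth map that matches the singular parts of the free energy on the two sides. Kramers–Wannier duality [14] is such a map, but the estimator is not given it. The idea resembles adaptive estimation of a centre of symmetry [15]. Dualities have been learned numerically for other purposes [16].

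Section II describes the proposal and its general guarantees. Section III verifies their assumptions for all square-lattice Potts models, and Sec. IV summarizes. The general guarantees are proved in the Appendix.

## II. The iterative proposal

Spins from a finite alphabet occupy the torus $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$ sites. The unknown Hamiltonian $H$ is translation invariant and has range at most $r_0$. Put
$$U=-H,\qquad Z_L(\beta)=\sum_\sigma e^{\beta U(\sigma)},\qquad \psi=\lim_{L\to\infty}N^{-1}\ln Z_L .$$
The learner knows $r_0$ and an interval $I=[\beta_-,\beta_+]\subset(0,\infty)$ containing the inverse critical temperature $\beta_c$. It may draw independent equilibrium configurations of side $L$ or $2L$, at any $\beta$ in a fixed small neighbourhood of $I$.

The parameters are $\varepsilon\in(0,1)$, a degree $k\ge1$, and a sample budget $n\ge L^\varepsilon$. Set
$$\eta=\varepsilon/(30k),\qquad m=L^\eta,\qquad \lambda=\ln L .$$

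### A. Step-1: Learning the energy

Fix a reference symbol $0$, and normalize $U$ to vanish on the all-$0$ configuration. Let $\zeta$ be a pattern on the cube of radius $r_0$ with its centre removed. Let $\Delta(a,\zeta)$ be the change in $U$ when the centre changes from $0$ to $a$.

Draw $n$ configurations of side $L$ at $\beta_-$ and cut them into disjoint cubes, as in Besag's coding method [17]. If $M(a,\zeta)$ cubes show the pattern $(a,\zeta)$, set
$$\hat\Delta(a,\zeta)=\beta_-^{-1}\ln\frac{M(a,\zeta)}{M(0,\zeta)},$$
with value zero if a count vanishes.

Building $\sigma$ from the all-$0$ configuration, one site at a time, writes $U(\sigma)$ as a sum of values of $\Delta$. Replace $\Delta$ by $\hat\Delta$ and divide by the number of sites. This defines an estimate $\hat u(\sigma)$ of $u=U/(\text{number of sites})$, at either lattice size.

### B. Step-2: Narrowing the bracket iteratively

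Start with $I_0=I$. Round $r=1,2,\dots$ uses the mesh $s=m^{-2r}$.

1. Draw one configuration $\sigma_\beta$ of side $L$ at each $\beta\in s\mathbb Z$ within distance $2s$ of $I_{r-1}$.
2. Among grid points within distance $s$ of $I_{r-1}$, let $\beta_r$ maximize $D(\beta)=\hat u(\sigma_{\beta+s})-\hat u(\sigma_{\beta-s})$.
3. Set $I_r=[\beta_r-ms,\ \beta_r+ms]$. Stop if $NsD(\beta_r)\le m^8$, or if $r\ge d/\eta$.

The quantity $2NsD$ estimates the symmetrized Kullback–Leibler divergence between the ensembles at $\beta\pm s$. The stopping rule thus plays the role of the accuracy threshold in [4].

Let $\beta_*$ and $s$ be the last centre and mesh. If $r$ rounds were run, put $\hat y=2\eta r$, so that $s=L^{-\hat y}$.

### C. Step-3: Matching the two sides

Put $x_-=m^2s$ and $x_+=m^3s$. Divide $J=[\beta_*-2\lambda x_+,\ \beta_*+2\lambda x_+]$ into $n$ equal cells. At the left end of each cell draw one configuration of each side $L'\in\{L,2L\}$.

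Let $F_{L'}(\beta)$ be the integral, from the left end of $J$ to $\beta$, of the step function with values $L'^d\hat u$. Define
$$\hat\psi=\frac{F_{2L}-F_L}{(2^d-1)N}.$$
Using two sizes to cancel the degeneracy of the ordered phase follows [9,11].

The estimate $\hat\beta$ is the value of $\beta$ in a minimizer of
$$\max_{x_-\le x\le x_+}\big|\hat\psi(\beta+x)-\hat\psi(\beta-j(x))-P(x)\big|. \tag{1}$$
The minimum is over $|\beta-\beta_*|\le ms$ and over polynomials $j,P$ of degree at most $k$, subject to $j(0)=P(0)=0$ and $x/\lambda\le j(x)\le\lambda x$ on $[x_-,x_+]$. This fit has $2k+1$ parameters.

### D. Accuracy of the proposal

Write $x=\beta-\beta_c$. The symbol $O(L^{-\infty})$ means smaller than every power of $1/L$. The assumptions below hold on an interval slightly larger than the sampled one.

**(A1) Singularity.** The function $\psi$ is $C^2$ away from $\beta_c$, and one of the following holds.

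- *Logarithm* ($\alpha=0$): $\psi$ is $C^1$ and $\psi''=(b+o(1))\ln(1/|x|)$, with $b>0$.
- *Power* ($0<\alpha<1$): $\psi$ is $C^1$ and $\psi''=|x|^{-\alpha+o(1)}$.
- *Jump* ($\alpha=1$): $\psi$ is $C^\infty$ up to $\beta_c$ from each side, and $\psi'$ jumps by $\ell>0$.

Put $y=d/(2-\alpha)$. The critical window has width $w=L^{-y}$, so that $Nw^{2-\alpha}=1$.

**(A2) Finite size.** There is a constant $g$ such that, for each $\kappa>0$ and uniformly in $|x|\ge wL^\kappa$,
$$\ln Z_L(\beta)=N\psi(\beta)+g\,\mathbf 1_{x>0}+O(L^{-\infty}). \tag{2}$$

**(A3) Matching to order $\theta\in[0,k-1]$.** There are polynomials $j_0,P_0$ of degree at most $k$, vanishing at $0$ and with $j_0'(0)>0$, such that as $x\downarrow0$
$$\psi(\beta_c+x)-\psi(\beta_c-j_0(x))=P_0(x)+O(x^{2-\alpha+\theta}). \tag{3}$$

The learner knows none of the quantities in these assumptions. Adding a constant per site to $U$ preserves all three.

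Assumption (A3) does not require a lattice duality. In the jump case it holds with $\theta=k-1$ by Taylor's theorem. It also holds when $\psi$ is a smooth function plus $A_\pm|t|^{2-\alpha}(1+O(|t|^\theta))$, where $A_\pm>0$ and $t$ is a smooth coordinate vanishing at $\beta_c$. To see this, match $t$ with $-(A_+/A_-)^{1/(2-\alpha)}t$ and take Taylor polynomials. This is the usual conjectured scaling form [18], with $\theta$ the correction exponent.

**Theorem 1.** Assume (A1) and (A2), and let $L$ be large. The proposal uses at most $4n$ configurations. With probability $1-O(L^{-\infty})$, uniformly in $n\ge L^\varepsilon$,
$$|\hat y-y|\le\varepsilon,\qquad |\hat\beta-\beta_c|\le L^{-y+\varepsilon}.$$
If (A3) also holds, then with the same probability
$$|\hat\beta-\beta_c|\le L^{-y+\varepsilon}\big(n^{-1/2}+L^{-\theta y}\big). \tag{4}$$

**Theorem 2.** Assume (A1) and (A2), and put $\delta=L^{-y-\varepsilon}n^{-1/2}$. Consider any procedure that draws $n\ge1$ configurations of side $L$ or $2L$ at adaptively chosen temperatures. For at least one of the two Hamiltonians $H$ and $H\beta_c/(\beta_c+2\delta)$, it misses the inverse critical temperature by at least $\delta$ with probability at least $1/2-o(1)$.

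The constants in Theorem 1 are uniform when $H$ is multiplied by a number close to $1$. Hence the two theorems give matching exponents whenever $n\le L^{2\theta y}$.

## III. Application to q-state Potts models

### A. The models

Take $d=2$ and $U=\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j}$, with an integer $q\ge2$. Define $t$ by $e^\beta-1=\sqrt q\,e^t$, and write $f(t)=\psi(\beta)$. The random-cluster representation is
$$Z_L=\sum_\omega W_t(\omega),\qquad W_t(\omega)=(\sqrt q\,e^t)^{|\omega|}\,q^{\mathrm{cl}(\omega)}.$$
Here $\omega$ is a set of open edges, and $\mathrm{cl}(\omega)$ counts its clusters.

Let $\phi_{L,t}$ be the resulting torus measure and $\phi^0_t$ the free measure on the plane. Let $\Lambda_r$ be the box of radius $r$. We use the standard properties of these measures [19]: the FKG inequality, monotonicity in $t$ and in boundary conditions, finite energy, and $f'(t)=2\phi_t^0(e\text{ open})$ at points of differentiability.

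One standard consequence is used repeatedly. Let $A$ be an increasing event, and let $O$ be the event that a dual circuit in a box $\Lambda$ surrounds its support. Conditioning on the outermost circuit gives, for $\phi=\phi_{L,t}$ or $\phi=\phi^0_t$,
$$\phi(A\cap O)\le\phi^0_{\Lambda,t}(A)\le\phi^0_t(A), \tag{5}$$
where $\phi^0_{\Lambda,t}$ is the free measure in $\Lambda$.

We also use four known results.

**(F1)** The transition is at $t=0$, and $\phi^0_t(0\leftrightarrow\partial\Lambda_r)$ decays exponentially for $t<0$ [20]. For $q>4$ it also decays exponentially at $t=0$, and $f$ has a kink there [21].

**(F2)** For $q\le4$, $f$ is $C^1$. At $t=0$, an annulus of fixed shape contains a dual circuit with probability bounded below, uniformly in its size and in boundary conditions at a proportional distance [22].

**(F3)** For $q=2,3,4$, the second derivative $\psi''$ has the asymptotics in (A1), with $\alpha=0,\ 1/3,\ 2/3$ respectively. The correlation length is $\xi=|t|^{-1/y+o(1)}$, with $y=2/(2-\alpha)$. See [23] for $q=2$, [24, Corollary 1.2] for $q=3$, and [25, Theorem 1.1] for $q=4$. The last two are recent preprints.

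**(F4)** Consider a positively associated percolation measure with the symmetries of $\mathbb Z^2$. A lower bound on crossing a rectangle in the short direction implies a lower bound in the long direction, depending only on the first bound and the aspect ratio [26, Theorem 1].

### B. Duality and smoothness

Let $\omega^*$ be the dual configuration. Let $\mathrm{rk}(\omega)\in\{0,1,2\}$ be the number of independent directions in which $\omega$ winds around the torus. Euler's formula gives
$$\mathrm{cl}(\omega)-\mathrm{cl}(\omega^*)=N-|\omega|+\mathrm{rk}(\omega)-1,\qquad \mathrm{rk}(\omega)+\mathrm{rk}(\omega^*)=2 .$$
Therefore
$$W_t(\omega)=e^{2Nt}\,W_{-t}(\omega^*)\,q^{1-\mathrm{rk}(\omega^*)}. \tag{6}$$
Summing over $\omega$ yields
$$Z_L(t)=e^{2Nt}Z_L(-t)\,\phi_{L,-t}\big[q^{1-\mathrm{rk}}\big],\qquad f(t)-f(-t)=2t. \tag{7}$$

The map $t\mapsto-t$ and the function $2t$ are analytic in $\beta$, and $\psi$ is Lipschitz. Their Taylor polynomials of degree $k$ give (3) with error $O(x^{k+1})$. So (A3) holds with $\theta=k-1$.

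**Lemma 1.** If $\phi^0_{t_0}(0\leftrightarrow\partial\Lambda_r)$ decays exponentially, then $f$ is $C^\infty$ on $(-\infty,t_0]$, including the endpoint.

*Proof.* Work in a finite free box $G$ at $t\le t_0$. Let $X,X'$ be products of at most $i$ edge indicators, with supports at distance at least $r$.

Reveal the open clusters of all vertices at distance at least $r$ from the support of $X$. This determines $X'$. Except with probability $C_ie^{-cr}$, the clusters miss the support of $X$. In that case the unexplored region has free boundary conditions, so the conditional mean of $X$ is at most its mean. Together with FKG, this gives $0\le\mathrm{Cov}(X,X')\le C_ie^{-cr}$.

Any $i$ edges spanning a diameter $D$ split into two groups at distance of order $D/i$. Their joint cumulant is a polynomial in their moments, and it vanishes when the groups are independent. It is therefore at most $C_i'e^{-c'D/i}$. Summing over edges gives $|\partial_t^i\ln Z_G|\le C_i''|G|$, uniformly in $G$ and $t\le t_0$. These bounds pass to the limit $f$. ∎

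Lemma 1, Eq. (7) and (F1)–(F3) establish (A1). For $q>4$ we are in the jump case, with $y=2$.

### C. Finite-size corrections

Put $r=\lfloor L/20\rfloor$. Let $\mathcal L$ be the event that some vertex is connected to distance $r$.

**Lemma 2.** For each $\kappa>0$, both $\phi_{L,t}(\mathcal L)$ and $\phi^0_t(0\leftrightarrow\partial\Lambda_r)$ are $O(L^{-\infty})$, uniformly in $t\le-L^{-y+\kappa}$.

*Proof.* By monotonicity we may take $\kappa<1$ and $t=-L^{-y+\kappa}$.

*The case $q\le4$.* The standard bound $\phi^0_t(0\leftrightarrow\partial\Lambda_r)\le8re^{-r/\xi}$ is $O(L^{-\infty})$, because $\xi=L^{1-\kappa/y+o(1)}$. Given the edges in $\Lambda_r$, a dual circuit exists in $\Lambda_{4r}\setminus\Lambda_{2r}$ with probability at least $c$, by (F2) and monotonicity. Then (5) gives
$$\phi_{L,t}(0\leftrightarrow\partial\Lambda_r)\le c^{-1}\phi^0_t(0\leftrightarrow\partial\Lambda_r).$$
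A union bound finishes this case.

*The case $q>4$.* The plane estimate follows from (F1). For the torus we combine coarse graining with dual circuits, in the spirit of [27]. Write $\bar\omega=|\omega|/2N$ and $\bar\omega_0=\phi_0^0(e\text{ open})$. We show that, for some $\delta>0$ and all large $L$,
$$\phi_{L,0}(\mathcal L,\ \bar\omega\le\bar\omega_0+2\delta)\le Ce^{-cL},\qquad \phi_{L,0}(\bar\omega\le\bar\omega_0+\delta)\ge c. \tag{8}$$
Given (8), reweighting by $e^{2Nt\bar\omega}$ yields
$$\phi_{L,t}(\mathcal L)\le Ce^{-2\delta N|t|}+Ce^{-cL+CN|t|}.$$
This is $O(L^{-\infty})$, since $N|t|=L^\kappa$.

*First bound in (8).* Fix a small $\gamma>0$, and choose $K$ with $\phi_0^0(0\leftrightarrow\partial\Lambda_K)\le\gamma/4$. Call a vertex *long* if it is connected to distance $K$, and let $Y$ count the long vertices. Put $\delta=\gamma/[12(2K+2)^2]$.

Couple $\omega\supseteq\omega'$, where $\omega'$ consists of independent free samples in disjoint blocks of a large fixed size, with all other edges closed. If the blocks are large enough, then $\mathbb E\bar\omega'\ge\bar\omega_0-\delta/2$ and $\mathbb EY(\omega')\le\gamma N/4$. By Hoeffding's inequality, except with probability $Ce^{-cN}$,
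$$\bar\omega'\ge\bar\omega_0-\delta,\qquad Y(\omega')\le\gamma N/2 .$$
If also $\bar\omega\le\bar\omega_0+2\delta$, the two configurations differ on at most $6\delta N$ edges. Each edge affects the status of at most $(2K+2)^2$ vertices. Hence $Y(\omega)\le\gamma N$.

Now suppose that $Y\le\gamma N$ and $0\leftrightarrow\partial\Lambda_r$. Some square $\partial\Lambda_{r'}$ with $r<r'\le2r$ contains at most $21\gamma L$ long vertices. Close all edges at those vertices. The connection to $\partial\Lambda_r$ survives, and $\Lambda_r$ is now surrounded by a dual circuit in $\Lambda_{2r+K}$.

By (5) and (F1), the resulting event has probability at most $Ce^{-cr}$. For each $r'$, at most $84\gamma L$ edges were changed, among at most $4L$ candidates. Finite energy and counting bound the cost of the change by $e^{C\gamma\ln(1/\gamma)L}$, with $C$ independent of $K$. Choose $\gamma$ small, and sum over $r'$ and the starting vertex. This proves the first bound.

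*Second bound in (8).* By (6), at $t=0$ the probabilities of $\omega$ and $\omega^*$ differ by a factor of at most $q$. An $(l+1)\times l$ rectangle is crossed by $\omega$ exactly when its congruent dual rectangle is not crossed by $\omega^*$. So the dual crossing has probability at least $1/(1+q)$.

Apply (F4) to the periodic lift of $\omega^*$. Divide the torus into $100$ rectangles of side about $L/10$. By FKG, with probability at least $c$, each of them is surrounded by a dual circuit inside a box of side $L/2$.

By (5) and ergodicity of $\phi^0_0$, the probability that a rectangle is so surrounded and has edge density above $\bar\omega_0+\delta/2$ tends to zero. Only $O(L)$ edges lie between rectangles. This proves the second bound. ∎

We now deduce (A2). Let $t\le-L^{-y+\kappa}$. Outside $\mathcal L$, an open edge $e$ at the origin is surrounded by a dual circuit in $\Lambda_{r+1}$. Applying (5) on the torus and on the plane gives
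$$\phi_t^0(e)-\phi_t^0(0\leftrightarrow\partial\Lambda_r)\le\phi^0_{\Lambda_{r+1},t}(e)\le\phi_{L,t}(e)\le\phi^0_t(e)+\phi_{L,t}(\mathcal L).$$
Thus $\partial_t(\ln Z_L-Nf)=O(L^{-\infty})$ in this range.

At $t=-L$, both $\ln Z_L$ and $Nf$ equal $N\ln q+O(Ne^{-L})$. Integrating from there proves (2) on the disordered side. Since $\mathrm{rk}=0$ outside $\mathcal L$, Eq. (7) gives (2) on the ordered side, with $g=\ln q$.

### D. The resulting estimates

All assumptions hold, with $\theta=k-1$ and $y\ge1$. Theorems 1 and 2 give the main result.

**Theorem 3.** Fix $q\ge2$, $\varepsilon\in(0,1)$ and $k\ge2$. Let $L^\varepsilon\le n\le L^{2(k-1)}$. For the square-lattice Potts model, with probability $1-O(L^{-\infty})$,
$$\big|\hat\beta-\ln(1+\sqrt q)\big|\le2L^{-y+\varepsilon}n^{-1/2},\qquad|\hat y-y|\le\varepsilon,$$
where $y$ is given below.

| $q$ | $2$ | $3$ | $4$ | $\ge5$ |
|---|---|---|---|---|
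| transition | continuous | continuous | continuous | first order |
| $y$ | $1$ | $6/5$ | $3/2$ | $2$ |

No procedure using $n$ such configurations can guarantee error below $L^{-y-\varepsilon}n^{-1/2}$ with probability $2/3$ for large $L$, even when only the coupling constant is unknown.

The same bounds hold for $T_c=1/\beta_c$, up to constants. Since $k$ is arbitrary, no power-law shift remains.

For example, in the Ising case $n=L^4$ gives error $O(L^{-3+\varepsilon})$, whereas the Fisher-information peak stays at distance of order $1/L$. For the two models in [4], the errors are $O(L^{-6/5+\varepsilon}n^{-1/2})$ at $q=3$ and $O(L^{-2+\varepsilon}n^{-1/2})$ at $q=7$.

For $\varepsilon<1/10$, the number of rounds identifies the column of the table. This gives a precise counterpart to the observation in [4] that convergence reflects the type of transition.

## IV. Summary

An iterative estimator that sees only configurations and temperatures can locate a critical point far more precisely than the width of the finite-size window. For every square-lattice Potts model it attains the optimal exponents in lattice size and sample number. It also identifies the order of the transition.

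The results are asymptotic and assume independent equilibrium samples. We make no claim about performance on small lattices. For other models the guarantee depends on (A1)–(A3), and a finite correction exponent $\theta$ leaves a shift of at most $L^{-y(1+\theta)+\varepsilon}$. Continuous transitions with bounded specific heat are not covered.

## Appendix: Proofs of Theorems 1 and 2

Below, "with high probability" means with probability $1-O(L^{-\infty})$. A factor $L^{o(1)}$ lies between $L^{-\kappa}$ and $L^{\kappa}$ for every $\kappa>0$ and large $L$. Note that $N^{-1}\le w\le N^{-1/2}$.

### 1. Consequences of convexity

Let $\mu(K)$ be the increase of $\psi'$ over an interval $K$. By (A1), for $|K|\ge w$,
$$\mu(K)\le|K|^{1-\alpha}L^{o(1)}. \tag{9}$$

Next, uniformly in $\beta$, including inside the window,
$$|\ln Z_L-N\psi|\le L^{o(1)}. \tag{10}$$
To prove this, put $w_0=wL^\kappa$ and $E_L=(\ln Z_L)'$. For $|x|\ge w_0$, use (2). For $|x|\le w_0$, convexity places $E_L/N$ between the chord slopes of $N^{-1}\ln Z_L$ over $x\in[-2w_0,-w_0]$ and $x\in[w_0,2w_0]$. By (2) these equal the chord slopes of $\psi$, up to $O(L^{-\infty})$. So (9) gives $|E_L/N-\psi'|\le w_0^{1-\alpha}L^{o(1)}$. Integration bounds (10) by $L^{2\kappa+o(1)}$, and $\kappa$ is arbitrary.

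Comparing with adjacent chords again, (9) and (10) give, for $w\le S=o(1)$,
$$S\,[E_L(\beta+S)-E_L(\beta-S)]\le(S/w)^{2-\alpha}L^{o(1)}. \tag{11}$$
The same bounds hold for side $2L$.

### 2. Accuracy of Step-1

There are $\Theta(nN)$ cubes. Given the other cubes, each shows any specified $\zeta$ with probability bounded below. So with high probability every $\zeta$ occurs $\Theta(nN)$ times.

Given all non-central spins, the centres are independent, with probabilities proportional to $e^{\beta_-\Delta(a,\zeta)}$. By Hoeffding's inequality, with high probability all conditional frequencies are within $(m/nN)^{1/2}$ of these probabilities. The probabilities are bounded below, so at both sizes
$$\sup_\sigma|\hat u(\sigma)-u(\sigma)|\le m/\sqrt{nN}. \tag{12}$$

### 3. Accuracy of Step-2

We show by induction that, with high probability, each round has $s\ge wm^{3/2}$ and $\beta_c\in I_{r-1}$. This is true in the first round.

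Put $h=sm^{-1/2}$ and $\rho=s^{1-\alpha}m^{-1/2}$. Then $Nh\rho=(s/w)^{2-\alpha}/m\ge m^{1/2}$. Chernoff's bound, convexity and (10) give
$$\Pr\nolimits_\beta\big[u\ge\psi'(\beta+h)+\rho\big]\le\frac{Z_L(\beta+h)}{Z_L(\beta)}\,e^{-Nh(\psi'(\beta+h)+\rho)}\le\exp\big(L^{o(1)}-m^{1/2}\big).$$
The lower tail is bounded in the same way. The error in (12) is at most $\rho$, since $s^{1-\alpha}\ge N^{-1/2}$ and $n\ge m^3$. So with high probability, at every grid point,
$$\mu([\beta-s+h,\beta+s-h])-4\rho\le D(\beta)\le\mu([\beta-s-h,\beta+s+h])+4\rho .$$
Assumption (A1) now gives the following bounds.

| case | lower bound on $D$ at the grid point nearest $\beta_c$ | upper bound on $D$ farther than $ms$ from $\beta_c$ |
|---|---|---|
| logarithm | $(2b-o(1))\,s\ln(1/s)$ | $(2b+o(1))\,s\ln(1/ms)$ |
| power | $s^{1-\alpha}L^{o(1)}$ | $s^{1-\alpha}(m^{-\alpha}+m^{-1/2})L^{o(1)}$ |
| jump | $\ell-o(1)$ | $o(1)$ |

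In each row the first entry exceeds the second for large $L$. In the first row this uses $\ln(1/ms)/\ln(1/s)=1-1/(2r)$, with $r$ bounded. Hence $\beta_c\in I_r$. Together with (9), the table also gives
$$NsD(\beta_r)=(s/w)^{2-\alpha}L^{o(1)}.$$

If the iteration continues, then $s/w\ge m^{4-o(1)}$, so the next mesh is at least $wm^{3/2}$. This completes the induction, and shows that the cap on $r$ is not reached. At the stopping round,
$$|\beta_*-\beta_c|\le ms,\qquad wm^{3/2}\le s\le wm^9. \tag{13}$$

Since $|\hat\beta-\beta_*|\le ms$, the first two bounds in Theorem 1 follow. Step-2 uses $O(m^3/\eta)\le n$ configurations, so the total is at most $4n$.

### 4. Accuracy of the integrated free energy

Let $S=|J|$. By (13), $S\le wm^{13}$. Let $\Gamma$ be $S$ times the increase of $E_L$ over the interval with the same centre as $J$ and three times its length. By (11), $\Gamma\le m^{26}L^{o(1)}$.

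Let $b_i$ be the cell endpoints, continued with the same spacing outside $J$. We compare $F_L(\beta)$ with $\ln Z_L(\beta)-\ln Z_L(b_0)$. There are three errors.

- Replacing $u$ by $\hat u$ contributes at most $NSm/\sqrt{nN}\le m^{14}/\sqrt n$.
- The Riemann sum of the monotone function $E_L$ contributes at most $\Gamma/n$.
- The sampling error is a partial sum of the independent centred variables $X_i=(S/n)[U(\sigma_i)-E_L(b_i)]$, interpolated linearly.

For the last error take $p=\lfloor\sqrt n\rfloor$. Convexity gives
$$\sum_i\ln\mathbb Ee^{pX_i}\le\frac{pS}{n}\sum_i[E_L(b_{i+p})-E_L(b_i)]\le\frac{p^2}{n}\,\Gamma\le\Gamma,$$
and likewise for $-X_i$. By Doob's inequality, all partial sums are at most $m^{27}/p$ in absolute value, except with probability $2e^{\Gamma-m^{27}}$.

The same argument applies to $F_{2L}$. In their difference the term $g$ of (2) cancels. So with high probability there is a constant $C_0$ such that
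$$|\hat\psi(\beta)-\psi(\beta)-C_0|\le\frac{m^{28}}{N\sqrt n}+O(L^{-\infty}) \tag{14}$$
for all $\beta\in J$ with $|\beta-\beta_c|\ge wm$.

### 5. A good fit determines the critical point

By (13), every argument of $\hat\psi$ in (1) lies in the range of (14). The triple $(\beta_c,j_0,P_0)$ is admissible for large $L$. By (3) and (14), its residual is $O(\tau)$, where
$$\tau=\frac{m^{28}}{N\sqrt n}+x_+^{2-\alpha+\theta}.$$
The minimizer $(\hat\beta,j,P)$ therefore satisfies, uniformly on $[x_-,x_+]$,
$$\psi(\hat\beta+x)-\psi(\hat\beta-j(x))=P(x)+O(\tau). \tag{15}$$

Put $a=\hat\beta-\beta_c$, so that $|a|\le2x_-/m$. We prove
$$|a|\le\tau\,w^{\alpha-1}L^{o(1)}. \tag{16}$$

*Jump case.* Let $T_\pm$ be the Taylor polynomials of degree $k$ of the two branches of $\psi$ at $\beta_c$. The polynomial
$$T_+(\hat\beta+x)-T_-(\hat\beta-j(x))-P(x)$$
has degree at most $k^2$. By (15) it is $O(\tau+(\lambda x_+)^{k+1})=O(\tau)$ on $[x_+/2,x_+]$. After rescaling by $x_+$, equivalence of norms on polynomials shows that its value at $0$ is also $O(\tau)$. That value is $\ell a+O(a^2)$, which proves (16).

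*Continuous cases.* Define the polynomials
$$A(x)=j_0(x+a),\qquad B(x)=j(x)-a,\qquad Q=A^2-B^2 .$$
On $[x_-,x_+]$, both $A$ and $B$ lie in $[x/2\lambda,\ 2\lambda x]$. Also
$$|A(0)-B(0)|=|j_0(a)+a|\ge|a|. \tag{17}$$
If $A\equiv B$, then $a=0$ and we are done. So assume $Q\not\equiv0$.

Put $v(z)=\psi'(\beta_c)-\psi'(\beta_c-z)$. Subtracting (3), evaluated at $x+a$, from (15) gives
$$\int_{B(x)}^{A(x)}v(z)\,dz=R(x)+O(\tau).$$
Here $R(x)=P(x)-P_0(x+a)+\psi'(\beta_c)(A-B)$ is a polynomial of degree at most $k$.

The integral equals $Q(x)\gamma(x)$, where $\gamma(x)$ is a weighted average of $v(z)/2z$ between $A$ and $B$. By (A1), uniformly on $[x_-,x_+]$,
$$\gamma(x)=\begin{cases}x^{-\alpha}L^{o(1)}&\text{(power)},\\ (b/2+o(1))\ln(1/x)&\text{(logarithm)}.\end{cases} \tag{18}$$
We thus have $Q\gamma=R+O(\tau)$. We will show that this forces $Q$ to be small, because $\gamma$ is far from any rational function of bounded degree.

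The polynomials $Q$ and $R$ have at most $3k$ complex roots in total, ignoring $R$ if it vanishes identically. Divide $[x_-,x_+]$ into $3k+1$ intervals of equal logarithmic length. The interior of one of them contains the modulus of no root. Let $x_1<x_2$ trisect that interval logarithmically, and put
$$\chi=x_2/x_1=m^{1/(9k+3)}.$$
Every root $z$ then satisfies $|z|\le x_1/\chi$ or $|z|\ge\chi x_2$.

Suppose that $|Q(x_i)|\gamma(x_i)\ge\lambda\tau$ for both $i=1,2$. Then $R\not\equiv0$ and $\gamma(x_i)=(1+o(1))R(x_i)/Q(x_i)$. Factoring $R$ and $Q$ gives
$$\gamma(x_2)/\gamma(x_1)=(1+o(1))\,\chi^{l}\qquad\text{for an integer }l .$$
This contradicts (18) for large $L$. In the power case the ratio is $\chi^{-\alpha}L^{o(1)}$, and $\alpha$ is not an integer. In the logarithmic case it stays in a compact subinterval of $(0,1)$, because $\ln\chi$ and both numbers $\ln(1/x_i)$ are of order $\ln L$.

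Hence, for at least one $i$,
$$|A(x_i)-B(x_i)|\le\frac{\lambda\tau}{(A(x_i)+B(x_i))\,\gamma(x_i)}\le\tau\,x_i^{\alpha-1}L^{o(1)}.$$
Each root $z$ of $A-B$ is a root of $Q$, and so satisfies $|z|\le(1+o(1))|x_i-z|$. Therefore $|A(0)-B(0)|\le(1+o(1))|A(x_i)-B(x_i)|$. With (17) and $x_i\ge w$, this proves (16).

Finally, $w^{\alpha-1}=Nw$ and $x_+\le wm^{12}$. So (16) gives
$$|a|\le w\,\big(m^{28}n^{-1/2}+m^{24+12\theta}w^\theta\big)L^{o(1)}.$$
Since $\theta\le k-1$ and $m^{30k}=L^\varepsilon$, this is (4). Theorem 1 is proved. ∎

### 6. Proof of Theorem 2

By convexity and (11) with $S=w$,
$$\ln\mathbb E_\beta\, e^{\pm w(U-E_L(\beta))}\le L^{o(1)}.$$
Integrating the resulting tail bound gives $\mathrm{Var}_\beta U\le w^{-2}L^{o(1)}$, uniformly in $\beta$ and at both sizes.

Sampling the second Hamiltonian at $\beta$ is the same as sampling $H$ at some $\beta'$ with $|\beta'-\beta|\le C\delta$. The Kullback–Leibler divergence of one draw is at most $\tfrac12(\beta'-\beta)^2\sup\mathrm{Var}\,U$. By the chain rule, the two laws of the whole adaptive experiment have divergence at most
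$$Cn\delta^2w^{-2}L^{o(1)}=L^{-2\varepsilon+o(1)}.$$
By Pinsker's inequality, their total variation distance tends to zero.

The two inverse critical temperatures are $\beta_c$ and $\beta_c+2\delta$. The two events that the error is smaller than $\delta$ are therefore disjoint. One of them has probability at most $1/2+o(1)$ under its own Hamiltonian. ∎
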